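\documentclass[10pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\clA}{\overline{\mathcal A}}
\newcommand{\Imin}{I_{\min}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Assumption}

\begin{document}
\begin{frontmatter}
\title{A short proof of the low-temperature spectral asymptotics for reversible
diffusions in temperature-dependent domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blassel, Leli\`evre and Stoltz determined the low-temperature behavior of the
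Dirichlet spectrum of the overdamped Langevin generator in domains which move
with the temperature. They obtained a harmonic limit for every eigenvalue, and a
modified Eyring--Kramers formula for the first one. We give short, self-contained
proofs of both theorems under the same assumptions, with a smaller remainder in
the second. The harmonic limit follows from compactness. The Eyring--Kramers
formula follows from one Lipschitz test function and one integration by parts at
each saddle point. The domain is never modified, and the generator is never
applied to a test function.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $V:\R^d\to\R$ be a smooth potential. The overdamped Langevin dynamics at
inverse temperature~$\beta$ and its generator are
\[
 \dd X_t=-\nabla V(X_t)\,\dd t+\sqrt{2/\beta}\,\dd W_t,\qquad
 \cL_\beta=\beta^{-1}\Delta-\nabla V\cdot\nabla .
\]
Suppose that the process is killed when it leaves a bounded domain, and let
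$\lambda_{1,\beta}\le\lambda_{2,\beta}\le\cdots$ be the Dirichlet eigenvalues
of~$-\cL_\beta$ there. Then $\lambda_{1,\beta}$ is the exit rate under the
quasi-stationary distribution, and $\lambda_{2,\beta}-\lambda_{1,\beta}$ governs
the relaxation towards this distribution~\cite{LBLLP12}.

\paragraph{Temperature-dependent domains.}
Accelerated molecular dynamics works best when these two rates are far apart. In
order to optimize their ratio, Blassel, Leli\`evre and Stoltz~\cite{BLS25}
considered domains~$\Omega_\beta$ whose boundary may pass at a distance of
order~$\beta^{-1/2}$ from critical points of~$V$. They extended the harmonic
approximation of~\cite{S83} to this setting. They also proved an Eyring--Kramers
formula in which the contribution of each saddle point is divided by a Gaussian
probability recording the position of the boundary.

\paragraph{Existing proofs of Eyring--Kramers formulas.}
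A sharp upper bound on a small eigenvalue comes from a test function with an
error-function profile across the saddle points. Methods differ in how they get
the lower bound. Potential theory~\cite{BEGK04,BGK05} goes through capacities and
a priori estimates on equilibrium potentials; see~\cite{AJV23,WZ26} for recent
capacity estimates, and~\cite{MS14} for an approach by transport. The analysis of
the Witten complex~\cite{HS85,HKN04,HN06} uses the small eigenvalues of a
Laplacian on $1$-forms. A third method combines a spectral gap with an estimate
of~$\cL_\beta\psi$ for an accurate quasimode~$\psi$, by a resolvent
bound~\cite{LPM20,LPN21} or a Kato--Temple inequality~\cite{BDG26}. Fixed domains
with critical points on the boundary are treated in this way in~\cite{LPN21}.

The proof in~\cite{BLS25}, which is the only one we know for moving domains, is
of the third kind. Its quasimodes have to lie in the domain of the operator,
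although the assumptions give no control on the normal or the curvature
of~$\partial\Omega_\beta$. For this reason $\Omega_\beta$ is first enclosed
between two smooth domains with locally flat boundaries. The harmonic
approximation in~\cite{BLS25} uses the outer domain too, together with analytic
perturbation theory and pointwise decay estimates for oscillators on a half-space.

\paragraph{Contributions and outline.}
We prove both theorems of~\cite{BLS25} with quadratic forms only, directly
on~$\Omega_\beta$. There are three simplifications.
\begin{itemize}
\item The harmonic approximation is obtained by rescaling the true eigenfunctions
and passing to a weak limit. No property of the eigenfunctions of the limit
operator is needed.
\item For the lower bound on~$\lambda_{1,\beta}$, we write a Lipschitz test
function as $\psi=u+w$, where $u$ is its projection on the ground state. Near a
saddle point we use the identity
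\[
 \int F\,\partial_1\psi=\int_{\Omega_\beta}F\,\partial_1u-\int w\,\partial_1F,
\]
where $\partial_1$ is the derivative in the unstable direction and $F$ is a
truncated Gaussian in the stable directions. The spectral gap makes the last term
negligible, and the Cauchy--Schwarz inequality gives the sharp constant. The
domain appears only as a region of integration.
\item The geometric information on the basin of attraction comes from one
inequality, \eqref{eq:dissipation} below, instead of a decomposition of its
boundary into stable manifolds.
\end{itemize}

Several ingredients are borrowed. The test function is a Lipschitz version of
those in~\cite{BEGK04,LPN21,BLS25}, and projecting it with the help of a spectral
gap is the usual semiclassical strategy. Testing a gradient against a vector field
is the idea of Thomson's principle (see~\cite{LMS19} for diffusions), and
Seo~\cite{Seo19} showed, for capacities of Markov chains, that the field need not
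be divergence-free. Our field plays the role of the $1$-form quasimodes
of~\cite{HS85,HKN04}. The compactness argument is a standard one in
$\Gamma$-convergence; see~\cite{DGM17} for a $\Gamma$-expansion of the same energy
without boundary. Our contribution is to combine these ideas so that the rough
spectral gap is the only a priori estimate needed. No result of~\cite{BLS25} is
used in the proofs.

Section~\ref{sec:setting} gives the assumptions and Section~\ref{sec:results} the
statements. The two theorems are proved in Sections~\ref{sec:harm}
and~\ref{sec:ek}.

\section{Setting and notation}\label{sec:setting}
\subsection{Notation}
\paragraph{Domains and eigenvalues.}
The potential $V$ is a smooth Morse function on~$\R^d$, bounded from below. Balls
$B(z,\rho)$ are open. Functions in $H^1_0(\Omega_\beta)$ are extended by zero, and
we set $\|u\|_\beta^2=\int_{\R^d}|u|^2\e^{-\beta V}$. The Dirichlet eigenvalues
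of~$-\cL_\beta$ in~$\Omega_\beta$ are given by the min--max principle:
\[
 \lambda_{k,\beta}=\min_{\substack{G\subset H^1_0(\Omega_\beta)\\ \dim G=k}}\
 \max_{u\in G\setminus\{0\}}\frac{\|\nabla u\|_\beta^2}{\beta\|u\|_\beta^2}.
\]
Constants do not depend on~$\beta$, and $\beta$ is always taken large enough.

\begin{hypothesis}
There is a compact set $\cK\subset\R^d$ such that
\begin{equation}\tag{H0}\label{H0}
 \text{every $\Omega_\beta$ is a smooth open subset of $\cK$.}
\end{equation}
\end{hypothesis}
Smoothness will be used only through the fact that $\Omega_\beta$ is the interior
of its closure.

\paragraph{Critical points.}
Let $z_0,\dots,z_{N-1}$ be the critical points of $V$ in~$\cK$. For each~$i$, fix
an orthogonal matrix~$U_i$, and define coordinates $y=y^{(i)}$, such that
\[
 U_i^\top\nabla^2V(z_i)U_i=\Lambda_i
 =\mathrm{diag}\big(\nu^{(i)}_1,\dots,\nu^{(i)}_d\big),\qquad
 y^{(i)}=U_i^\top(x-z_i).
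\]
If $z_i$ has index one, the negative eigenvalue is~$\nu_1^{(i)}$.

\paragraph{Gradient flow.}
Let $\phi_t$ be the flow of~$-\nabla V$. It exists for all $t\ge0$, because
$|\phi_t(x)-x|^2\le t\,(V(x)-\inf V)$. When $z_0$ is a local minimum, we denote
by~$\cA$ its basin of attraction, which is open, and we set
\[
 \cS=\partial\clA,\qquad V^\star=\inf_{\cS}V,\qquad
 \Imin=\{i:\ z_i\in\cS,\ V(z_i)=V^\star\}.
\]

\subsection{Geometric assumptions}
We keep the assumptions of~\cite{BLS25} and their labels. Let
$\sigma_{\Omega_\beta}$ be the signed distance to~$\partial\Omega_\beta$, counted
positively inside.

\begin{hypothesis}
For each $0\le i<N$, the limit
\begin{equation}\tag{H1}\label{H1}
 \alpha^{(i)}=\lim_{\beta\to\infty}\sqrt\beta\,\sigma_{\Omega_\beta}(z_i)
 \in(-\infty,+\infty]
\end{equation}
exists. There are $\delta=\delta(\beta)$ and $\gamma=\gamma(\beta)\ge0$, with
$\sqrt\beta\,\delta\to\infty$ and $\sqrt\beta\,\gamma\to0$, such that for each~$i$
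\begin{equation}\tag{H2}\label{H2}
 D_i^-(\delta)\subset\Omega_\beta\cap B(z_i,\delta)\subset D_i^+(\delta),\qquad
 D_i^\pm(\rho):=\Big\{|y^{(i)}|<\rho,\
 y_1^{(i)}<\tfrac{\alpha^{(i)}}{\sqrt\beta}\pm\gamma\Big\}.
\end{equation}
\end{hypothesis}
If $\alpha^{(i)}=+\infty$, then $D_i^\pm(\rho)=B(z_i,\rho)$. We abbreviate
$B_i=B(z_i,\delta)$. The remaining conditions are needed only for the
Eyring--Kramers formula.

\begin{hypothesis}
For some constant $C_V>0$,
\begin{gather}
 \beta\delta^2/\log\beta\to\infty,\tag{H3}\label{H3}\\
 \text{$z_0$ is a local minimum, and is the only one in $\cK$ with
 $\alpha^{(i)}=+\infty$,}\tag{EK1}\label{EK1}\\
 \cA\cap\{V<V^\star\}\text{ is bounded,}\tag{EK2}\label{EK2}\\
 \big(\cA\cap\{V<V^\star+C_V\delta^2\}\big)\setminus
 \textstyle\bigcup_{i\in\Imin}B_i\subset\Omega_\beta,\tag{EK3}\label{EK3}\\
 \delta<\varepsilon_0.\tag{EK4}\label{EK4}
\end{gather}
Here $\varepsilon_0>0$ is a constant determined by $V$, $z_0$ and the points
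$(z_i)_{i\in\Imin}$. It is fixed in Section~\ref{sec:local}.
\end{hypothesis}

\subsection{Comparison with previous work}
Two conventions deserve a comment. First, \cite[Section~2.3]{BLS25} describes
$\cS$ as the part of $\partial\cA$ shared with the basins of other minima, and
identifies this set with~$\partial\clA$. We take the latter description, on which
the proofs of~\cite{BLS25} also rely, as the definition.

Second, the constant $\varepsilon_0$ of~\cite{BLS25} is likewise fixed during the
proof. It is a threshold below which \eqref{EK3} survives the replacement of
$\delta$ by arbitrarily small constant multiples. Such a replacement changes
neither the other assumptions nor our conclusions, so it does not matter which of
the two thresholds is used.

\section{Statement of the main results}\label{sec:results}
\subsection{Harmonic approximation of the Dirichlet spectrum}
On $E_i=(-\infty,\alpha^{(i)})\times\R^{d-1}$, consider the oscillator
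\[
 K_i=-\Delta+W_i,\qquad
 W_i(\xi)=\tfrac14|\Lambda_i\xi|^2-\tfrac12\operatorname{tr}\Lambda_i,
\]
with Dirichlet conditions. Its quadratic form $q_i(g)=\int|\nabla g|^2+W_ig^2$ has
domain $\{g\in H_0^1(E_i):|\xi|g\in L^2\}$. The space $C_c^\infty(E_i)$ is dense in
this domain, which embeds compactly in~$L^2$ by Rellich's theorem. Hence
$\bigoplus_iK_i$ has discrete spectrum. We denote its form by~$q^{\mathrm H}$, and
its eigenvalues, with multiplicity, by
$\lambda^{\mathrm H}_{1,\alpha}\le\lambda^{\mathrm H}_{2,\alpha}\le\cdots$.

\begin{theorem}\label{thm:harm}
Under \eqref{H0}--\eqref{H2}, we have
$\displaystyle\lim_{\beta\to\infty}\lambda_{k,\beta}=\lambda^{\mathrm H}_{k,\alpha}$
for every $k\ge1$.
\end{theorem}
This is the theorem of~\cite[Section~3.1]{BLS25}, where \eqref{H3} is assumed as
well.

\subsection{A modified Eyring--Kramers formula}
Let $\Phi$ be the standard normal distribution function, with $\Phi(+\infty)=1$,
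and set
\[
 \Phi_i=\Phi\big(|\nu_1^{(i)}|^{1/2}\alpha^{(i)}\big),\qquad
 r_i=\begin{cases}\beta^{-1}&\text{if }\alpha^{(i)}=+\infty,\\
 \beta^{-1/2}+\sqrt\beta\,\gamma&\text{if }\alpha^{(i)}<+\infty.\end{cases}
\]

\begin{theorem}\label{thm:ek}
Assume \eqref{H0}--\eqref{H3} and \eqref{EK1}--\eqref{EK4}. Then $\Imin$ is not
empty, the points $(z_i)_{i\in\Imin}$ have index one, and as $\beta\to\infty$,
\[
 \lambda_{1,\beta}=\e^{-\beta(V^\star-V(z_0))}\sum_{i\in\Imin}
 \frac{|\nu_1^{(i)}|}{2\pi\Phi_i}
 \sqrt{\frac{\det\nabla^2V(z_0)}{|\det\nabla^2V(z_i)|}}\,\big(1+O(r_i)\big).
\]
\end{theorem}
This implies the theorem of~\cite[Section~3.2]{BLS25}, whose remainders are
$O(r_i+\beta^{-1}\delta^{-2})$.

\section{Proof of Theorem~\ref{thm:harm}}\label{sec:harm}
\subsection{Local harmonic models}
The substitution $f=\e^{-\beta V/2}u$ shows that the $\lambda_{k,\beta}$ are the
eigenvalues, in the unweighted space~$L^2$, of the form
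\[
 q_\beta(f)=\int\beta^{-1}|\nabla f|^2+W_\beta f^2,\qquad
 W_\beta=\tfrac\beta4|\nabla V|^2-\tfrac12\Delta V,\qquad f\in H_0^1(\Omega_\beta).
\]
Let $M=\max_{\cK}|\Delta V|$. Taylor's formula and the Morse property give, for
some $c_0>0$,
\begin{gather}
 W_\beta\big(z_i+U_i\xi/\sqrt\beta\big)\longrightarrow W_i(\xi)
 \quad\text{locally uniformly in }\xi,\label{eq:conv}\\
 W_\beta(x)+M\ge c_0\,\beta\min_i|x-z_i|^2\quad\text{for }x\in\cK.\label{eq:coer}
\end{gather}

\subsection{Conclusion of the proof of Theorem~\ref{thm:harm}}
\paragraph{Step 1: Upper bound.}
Let $G$ be a $k$-dimensional subspace of $\bigoplus_iC_c^\infty(E_i)$. For
$g\in G$, put $T_\beta g=\sum_i\beta^{d/4}g_i(\sqrt\beta\,y^{(i)})$. For
large~$\beta$, the terms of this sum have disjoint supports, which lie
in~$\Omega_\beta$ by~\eqref{H2}. So $T_\beta$ is an $L^2$-isometry from $G$ into
$H^1_0(\Omega_\beta)$. By~\eqref{eq:conv}, $q_\beta(T_\beta g)\to q^{\mathrm H}(g)$
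uniformly on the unit sphere of~$G$. Applying the min--max principle and
optimizing over~$G$, we get
$\limsup\lambda_{k,\beta}\le\lambda^{\mathrm H}_{k,\alpha}$.

\paragraph{Step 2: Lower bound.}
We work along a sequence on which $\lambda_{k,\beta}$ tends to its lower
limit~$\ell$, which is finite by Step~1. Let $f_{1,\beta},\dots,f_{k,\beta}$ be
orthonormal eigenfunctions for the first $k$ eigenvalues of~$q_\beta$. For
$t\in\R^k$, put
\[
 f_\beta=\sum_jt_jf_{j,\beta},\qquad
 g_{i,\beta}(\xi)=\beta^{-d/4}f_\beta\big(z_i+U_i\xi/\sqrt\beta\big).
\]
When $|t|=1$, we have
\begin{equation}\label{eq:apriori}
 \int\beta^{-1}|\nabla f_\beta|^2+(W_\beta+M)f_\beta^2\le\lambda_{k,\beta}+M,
\end{equation}
and both terms of the integrand are non-negative by~\eqref{eq:coer}. Thus
$g_{i,\beta}$ is bounded in~$H^1(\R^d)$. Along a subsequence, it converges to
some~$g_i$, weakly in~$H^1$ and strongly in~$L^2_{\mathrm{loc}}$. By linearity, one
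subsequence serves for all~$t$, and $g=(g_i)_i$ is linear in~$t$. By~\eqref{H2},
$g_i$ vanishes almost everywhere outside~$E_i$, so $g_i\in H_0^1(E_i)$.

Fix $|t|=1$ and $L>0$. The balls $B(z_i,L/\sqrt\beta)$ are eventually disjoint. By
\eqref{eq:coer} and~\eqref{eq:apriori}, the integral of $f_\beta^2$ outside them is
at most~$C/L^2$. Passing to the limit inside them, with \eqref{eq:conv} and weak
lower semicontinuity, we find
\[
 1-\frac C{L^2}\le\sum_i\int_{|\xi|<L}g_i^2\le1,\qquad
 \sum_i\int_{|\xi|<L}|\nabla g_i|^2+(W_i+M)g_i^2\le\ell+M.
\]
Letting $L\to\infty$ shows that $\|g\|_{L^2}=1$, that $g$ is in the domain
of~$q^{\mathrm H}$, and that $q^{\mathrm H}(g)\le\ell$. The range of $t\mapsto g$
therefore has dimension~$k$, and the min--max principle gives
$\lambda^{\mathrm H}_{k,\alpha}\le\ell$.\qed

\begin{corollary}\label{cor:gap}
Under \eqref{H0}--\eqref{H2} and \eqref{EK1}, $\lambda_{2,\beta}$ has a positive
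limit.
\end{corollary}
\begin{proof}
Integration by parts gives $q_i(g)=\int|\nabla g+\frac12g\Lambda_i\xi|^2\ge0$. If
this vanishes, then $g$, extended by zero, is a multiple of
$\e^{-\xi\cdot\Lambda_i\xi/4}$ on the whole of~$\R^d$. For $g\neq0$ this forces
$\Lambda_i>0$ and $\alpha^{(i)}=+\infty$, that is, $i=0$. So the kernel of
$\bigoplus_iK_i$ has dimension at most one, and $\lambda^{\mathrm H}_{2,\alpha}>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ek}}\label{sec:ek}
The set $\cS$ is not empty: otherwise $V^\star=+\infty$ and $\clA=\R^d$, contrary
to~\eqref{EK2}. Adding a constant to~$V$, we assume from now on that
\[
 V^\star=0.
\]
We call a quantity \emph{negligible} if it is $O(\beta^{-n})$ for every~$n$.
By~\eqref{H3}, $\beta^n\e^{-\theta\beta\delta^2}$ is negligible for all~$n$ and all
$\theta>0$. Near~$z_i$, we write
\[
 V=V(z_i)+\frac12\sum_j\nu_j^{(i)}y_j^2+R_i,\qquad
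 Q_i=\frac12\sum_j|\nu_j^{(i)}|\,y_j^2,\qquad R_i=O(|y|^3).
\]

\subsection{Local energy estimates}\label{sec:local}
A trajectory converging to~$z_0$ crosses every small sphere around~$z_0$ that does
not enclose its starting point. Hence, for all small $\varepsilon>0$,
\begin{equation}\label{eq:well}
 B(z_0,\varepsilon)\subset\cA,\qquad
 \inf_{\clA\setminus B(z_0,\varepsilon)}V\ge\min_{\partial B(z_0,\varepsilon)}V>V(z_0).
\end{equation}
In particular $V(z_0)<0$. The map $\phi_t$ is continuous and open, and
$\phi_t^{-1}(\cA)=\cA$. It follows that $\phi_t$ maps each of the sets $\cA$,
$\R^d\setminus\clA$ and~$\cS$ into itself.

\begin{lemma}\label{lem:cone}
Let $z\in\cS$ with $V(z)=0$. Then $z$ is a critical point of index one. Let $y$ be
orthonormal coordinates centered at~$z$ which diagonalize $\nabla^2V(z)$, with
$y_1$ along the negative direction. For a suitable orientation of~$y_1$, the
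following holds for all small enough $c,\varepsilon>0$.
\begin{itemize}
\item[(a)] Let $x$ satisfy $0<|y|\le\varepsilon$ and $V(x)\le c|y|^2$. Then either
$y_1\le-c|y|$ and $x$ is interior to~$\clA$, or $y_1\ge c|y|$ and $x\notin\clA$.
\item[(b)] The sphere $\{|y|=\varepsilon\}$ meets $\cA\cap\{V<0\}$.
\end{itemize}
\end{lemma}
\begin{proof}
By invariance, $V\circ\phi_1\ge0$ on~$\cS$. Since
$\frac{\dd}{\dd t}\nabla V(\phi_t)=-\nabla^2V(\phi_t)\nabla V(\phi_t)$,
Gr\"onwall's lemma gives, for $x\in\cS\cap B(z,1)$,
\begin{equation}\label{eq:dissipation}
 V(x)\ge V(x)-V(\phi_1(x))=\int_0^1|\nabla V(\phi_t(x))|^2\,\dd t
 \ge C^{-1}|\nabla V(x)|^2.
\end{equation}
Taking $x=z$ shows that $z$ is critical. It is not a local minimum, for its basin
would then meet~$\cA$, and $z=z_0$ would be interior to~$\clA$.

Let $p=\frac12\sum_j\nu_jy_j^2$ be the quadratic part of $V$ at~$z$.
By~\eqref{eq:dissipation} and non-degeneracy, there is
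$0<\theta<\frac14\min_j|\nu_j|$ such that $V\ge3\theta|y|^2$ on~$\cS$ near~$z$. Take
any $\varepsilon$ so small that, for $0<|y|\le\varepsilon$, this bound holds
on~$\cS$, $\nabla V\ne0$, and $|V-p|<\theta|y|^2$. Then the truncated cone
$\Gamma=\{|y|\le\varepsilon,\ p<2\theta|y|^2\}$ satisfies
\begin{equation}\label{eq:cone}
 \{0<|y|\le\varepsilon,\ V\le\theta|y|^2\}\subset\Gamma\subset\R^d\setminus\cS.
\end{equation}

Let $O$ be either $\cA$ or $\R^d\setminus\clA$. This set is open and invariant, and
$z\in\overline O$. A trajectory which stays in $\{|y|\le\varepsilon\}$ converges
to~$z$. By the stable manifold theorem~\cite[Section~9.2]{T12}, the points attracted
to a non-degenerate critical point other than a local minimum form a null set. So
$O$ contains points arbitrarily close to~$z$ whose trajectories reach
$\{|y|=\varepsilon\}$. On the way, $V$ decreases by at least
$\frac\varepsilon2\min_{\varepsilon/2\le|y|\le\varepsilon}|\nabla V|>0$. Hence $O$
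meets $\{|y|=\varepsilon,\ V<0\}$, which is a subset of~$\Gamma$. This proves~(b).

Thus $\Gamma$ meets $\clA$ and its complement, but not its boundary, so $\Gamma$ is
disconnected. The form $p-2\theta|y|^2$ has the same index as~$p$, and shrinking
the coordinates with $\nu_j>0$ deforms $\Gamma$, within itself, onto a punctured
ball whose dimension is that index. The index is therefore one. Now $\Gamma$ is the
union of the two convex sets $\Gamma\cap\{\pm y_1>0\}$, on which $|y_1|/|y|$ is
bounded away from zero. One of them lies in the interior of~$\clA$ and the other
outside~$\clA$. With~\eqref{eq:cone}, this proves~(a).
\end{proof}

We can now fix the constant in~\eqref{EK4}. Choose $\varepsilon_0$ so small that:
\begin{itemize}
\item \eqref{eq:well}, and Lemma~\ref{lem:cone} at each $z_i$ with $i\in\Imin$, hold
for all $\varepsilon\le\varepsilon_0$;
\item the closed balls $\overline{B(z_i,\varepsilon_0)}$, $i\in\Imin\cup\{0\}$, are
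disjoint, and on each of them
\begin{equation}\label{eq:eps0}
 |R_i|\le Q_i/2,\qquad|V-V(z_i)|\le|V(z_0)|/2.
\end{equation}
\end{itemize}
From here on, unions and sums over $i$ run over~$\Imin$. Taking limits of points
in~\eqref{EK3} gives
\begin{equation}\label{eq:closed}
 \big(\clA\cap\{V<C_V\delta^2\}\big)\setminus\textstyle\bigcup_i\overline{B_i}
 \subset\overline{\Omega_\beta}\subset\cK.
\end{equation}

\begin{lemma}\label{lem:global}
The infimum $m$ of $V$ on $\cS\setminus\bigcup_iB(z_i,\varepsilon_0)$ is positive,
and $\Imin\ne\varnothing$. For $i\in\Imin$, we may assume that $y_1^{(i)}$ is
oriented as in Lemma~\ref{lem:cone}.
\end{lemma}
\begin{proof}
Suppose that $m=0$. By~\eqref{eq:closed}, used for one fixed~$\beta$, a minimizing
sequence eventually lies in~$\cK$, so the infimum is attained in~$\cK$. By
Lemma~\ref{lem:cone} the minimizer is a critical point, hence one of the~$z_i$ with
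$i\in\Imin$, which is absurd. So $m>0$. As $\inf_\cS V=0$, it follows that
$\Imin\neq\varnothing$.

If $\alpha^{(i)}=+\infty$, the assumptions do not depend on the orientation
of~$y_1^{(i)}$. Let $\alpha^{(i)}<+\infty$. By Lemma~\ref{lem:cone}(b)
and~\eqref{EK3}, some point of $\partial B_i\cap\cA\cap\{V<0\}$ belongs to the open
set~$\Omega_\beta$. By~\eqref{H2}, it satisfies
$y_1^{(i)}\le\alpha^{(i)}/\sqrt\beta+\gamma=o(\delta)$. With the wrong orientation,
Lemma~\ref{lem:cone}(a) would give $y_1^{(i)}\ge c\delta$.
\end{proof}

\subsection{Construction of the test function}
Fix $0<c\le\min(1,C_V,m/\varepsilon_0^2)$ such that Lemma~\ref{lem:cone}(a) holds,
with $\varepsilon=\varepsilon_0$, at each $z_i$ with $i\in\Imin$. Put
\[
 h=\frac{c\delta^2}4,\qquad a=\frac{c\delta}2,\qquad
 b_i=\min\Big(a,\frac{\alpha^{(i)}}{\sqrt\beta}-\gamma\Big).
\]
The profile across the saddle point $z_i$ is
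\[
 \varphi_i(t)=\frac1{Z_i}\int_t^\infty\one_{(-a,b_i)}(s)\,
 \e^{-\beta|\nu_1^{(i)}|s^2/2}\,\dd s,
\]
where, by~\eqref{H3} and the Lipschitz continuity of~$\Phi$,
\begin{equation}\label{eq:Z}
 Z_i:=\int_{-a}^{b_i}\e^{-\beta|\nu_1^{(i)}|s^2/2}\,\dd s
 =\sqrt{\frac{2\pi}{\beta|\nu_1^{(i)}|}}\;\Phi_i\,\big(1+O(r_i)\big).
\end{equation}
Thus $\varphi_i=1$ on $(-\infty,-a]$ and $\varphi_i=0$ on $[b_i,\infty)$. Fix a
Lipschitz function $\eta:\R\to[0,1]$, equal to~$1$ on $(-\infty,\frac13]$ and to~$0$
on $[\frac23,\infty)$, and define
\[
 \psi=\eta(V/h)\,\varphi,\qquad
 \varphi=\begin{cases}\varphi_i(y_1^{(i)})&\text{on }B_i,\ i\in\Imin,\\
 \one_{\clA}&\text{elsewhere.}\end{cases}
\]

\begin{proposition}\label{prop:psi}
The function $\psi$ is Lipschitz and belongs to $H_0^1(\Omega_\beta)$. It equals~$1$
on $B(z_0,\varepsilon_0)$. There is a constant $0<\kappa\le c/2$ such that
$\psi=\varphi_i(y_1^{(i)})$ on $B(z_i,\kappa\delta)$ for all $i\in\Imin$.
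\end{proposition}
\begin{proof}
Consider the open set $P=\{V<h\}\setminus\bigcup_i\overline{B(z_i,\delta/2)}$. On
$P\cap B(z_i,\varepsilon_0)$ we have $V<c|y|^2$, so Lemma~\ref{lem:cone}(a) applies.
It shows that this set avoids~$\cS$, and that on it $|y_1|\ge a$ and
$\varphi_i(y_1)=\one_{\clA}$. The rest of~$P$ avoids~$\cS$ because $h<m$. Hence
$\varphi=\one_{\clA}$ on~$P$, and this function is locally constant there. As $P$ and
the~$B_i$ cover $\{V<h\}$, the function $\varphi$ is locally Lipschitz on $\{V<h\}$.
So $\psi$ is locally Lipschitz on~$\R^d$.

Suppose that $\psi(x)\ne0$. If $x\in B_i$, then $y_1<b_i$, and $x\in\Omega_\beta$
by~\eqref{H2}. If $x\notin\bigcup_i\overline{B_i}$, then
$x\in\overline{\Omega_\beta}$ by~\eqref{eq:closed}. Since spheres are nowhere dense,
the open set $\{\psi\ne0\}$ lies in~$\overline{\Omega_\beta}$, hence in its
interior~$\Omega_\beta$. A Lipschitz function which vanishes outside~$\Omega_\beta$
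belongs to~$H^1_0(\Omega_\beta)$.

The value on $B(z_0,\varepsilon_0)$ follows from \eqref{eq:well}
and~\eqref{eq:eps0}. Finally $V=O(|y|^2)$ near~$z_i$, so $V\le h/3$ on
$B(z_i,\kappa\delta)$ if $\kappa$ is small.
\end{proof}

\subsection{Laplace's method on moving domains}
One computation covers all the integrals we need. For $i\in\Imin\cup\{0\}$, let
\[
 J_i=(2\pi/\beta)^{d/2}\,|\det\nabla^2V(z_i)|^{-1/2}\,\Phi_i.
\]

\begin{lemma}\label{lem:laplace}
Let $i\in\Imin\cup\{0\}$, $s\in\{-1,0,1\}$ and $0<\theta\le1$. If $\omega_\beta$ is
measurable and
$\one_{D_i^-(\theta\delta)}\le\omega_\beta\le\one_{D_i^+(\varepsilon_0)}$, then
\[
 \int\omega_\beta\,\e^{-\beta(Q_i+sR_i)}=J_i\big(1+O(r_i)\big).
\]
\end{lemma}
\begin{proof}
It suffices to treat $\omega_\beta=\one_D$, where $D$ is $D_i^-(\theta\delta)$
or~$D_i^+(\varepsilon_0)$. Let $T$ be the cubic term in the Taylor expansion
of~$R_i$. From $|\e^{-t}-1+t|\le t^2\e^{|t|}$ and~\eqref{eq:eps0}, we get on~$D$
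\[
 \e^{-\beta(Q_i+sR_i)}=\e^{-\beta Q_i}-s\beta T\e^{-\beta Q_i}
 +O\big((\beta|y|^4+\beta^2|y|^6)\,\e^{-\beta Q_i/2}\big).
\]
Up to a negligible Gaussian tail, the integral of the first term over~$D$ is
\[
 (2\pi/\beta)^{d/2}\,|\det\nabla^2V(z_i)|^{-1/2}\,
 \Phi\big(|\nu_1^{(i)}|^{1/2}(\alpha^{(i)}\pm\sqrt\beta\,\gamma)\big)
 =J_i\big(1+O(r_i)\big).
\]
By scaling, the second term contributes $O(\beta^{-1/2}J_i)$ and the third
$O(\beta^{-1}J_i)$. If $\alpha^{(i)}=+\infty$, then $D$ is a ball centered at~$z_i$,
and the second term contributes nothing because $T$ is odd.
\end{proof}

\subsection{Low-temperature estimates}
\begin{proposition}\label{prop:upper}
We have
\[
 \|\psi\|_\beta^2=\e^{-\beta V(z_0)}J_0\big(1+O(\beta^{-1})\big),\qquad
 \|\nabla\psi\|_\beta^2\le\sum_i\frac{J_i}{Z_i^2}\big(1+O(r_i)\big).
\]
\end{proposition}
\begin{proof}
On $\{\psi\ne0\}\setminus B(z_0,\varepsilon_0)$, which lies in~$\cK$, the function
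$V-V(z_0)$ is bounded below by a positive constant, by \eqref{eq:well}
and~\eqref{eq:eps0}. So the first formula is Lemma~\ref{lem:laplace} with $i=0$ and
$s=1$.

Next, $\nabla\psi=\varphi\,\nabla[\eta(V/h)]+\eta(V/h)\nabla\varphi$ almost
everywhere on $\{V<h\}$, and $\nabla\psi=0$ elsewhere. The first term is
$O(1/h)=O(\beta)$ and vanishes almost everywhere outside $\cK\cap\{V\ge h/3\}$, so
its norm is negligible. The second vanishes outside the balls~$B_i$, and
\[
 \int_{B_i}|\nabla\varphi|^2\e^{-\beta V}
 =\frac1{Z_i^2}\int_{B_i\cap\{-a<y_1<b_i\}}\e^{-\beta(Q_i+R_i)}
 =\frac{J_i}{Z_i^2}\big(1+O(r_i)\big)
\]
by Lemma~\ref{lem:laplace}. Since $J_i/Z_i^2$ is of order $\beta^{1-d/2}$, the
negligible term is absorbed in the remainder.
\end{proof}

The next estimate is the main step. It says that a function within bounded distance
of~$\psi$ cannot have appreciably less energy than~$\psi$ near a saddle point.

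\begin{proposition}\label{prop:lower}
Let $u=u_\beta\in H_0^1(\Omega_\beta)$ satisfy $\|\psi-u\|_\beta=O(1)$. Then, for
each $i\in\Imin$,
\[
 \int_{B_i}|\nabla u|^2\e^{-\beta V}\ge\frac{J_i}{Z_i^2}\big(1-O(r_i)\big).
\]
\end{proposition}
\begin{proof}
We use the coordinates $y=y^{(i)}$ and write $\partial_1=\partial/\partial y_1$.
Take a smooth function $\chi$ with
$\one_{B(z_i,\kappa\delta/2)}\le\chi\le\one_{B(z_i,\kappa\delta)}$ and
$|\nabla\chi|=O(1/\delta)$, and set
\[
 F=\chi\,G,\qquad G=\exp\Big(-\frac\beta2\sum_{j\ge2}\nu_j^{(i)}y_j^2\Big).
\]
Then $\partial_1G=0$ and $G^2\e^{\beta V}=\e^{-\beta(Q_i-R_i)}$. The function
$w=\psi-u$ belongs to $H^1(\R^d)$, and $\nabla u=0$ almost everywhere
outside~$\Omega_\beta$. Integrating by parts on~$\R^d$, we obtain
\begin{equation}\label{eq:key}
 -\int F\,\partial_1\psi=-\int_{\Omega_\beta}F\,\partial_1u+\int w\,G\,\partial_1\chi.
\end{equation}
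By Proposition~\ref{prop:psi}, the inequality $\kappa\delta\le a$, and
Lemma~\ref{lem:laplace} with $s=0$, the left-hand side is
\[
 \frac1{Z_i}\int_{\{y_1<b_i\}}\chi\,\e^{-\beta Q_i}=\frac{J_i}{Z_i}\big(1+O(r_i)\big).
\]
We apply the Cauchy--Schwarz inequality to both terms on the right. By~\eqref{H2},
Lemma~\ref{lem:laplace} applies to $\omega_\beta=\chi^2\one_{\Omega_\beta}$ with
$s=-1$, so the first term is at most
\[
 \|\one_{B_i}\nabla u\|_\beta
 \Big(\int_{\Omega_\beta}\chi^2\e^{-\beta(Q_i-R_i)}\Big)^{1/2}
 =\|\one_{B_i}\nabla u\|_\beta\;J_i^{1/2}\big(1+O(r_i)\big).
\]
The second is at most
$\|w\|_\beta\big(\int|\nabla\chi|^2\e^{-\beta(Q_i-R_i)}\big)^{1/2}$. This is
negligible, because $Q_i-R_i\ge Q_i/2\ge\delta^2/C$ on the support of~$\nabla\chi$.
Hence \eqref{eq:key} gives
$\|\one_{B_i}\nabla u\|_\beta\ge J_i^{1/2}Z_i^{-1}(1-O(r_i))$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:ek}}
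The assertions on $\Imin$ were proved in Lemmas~\ref{lem:cone}
and~\ref{lem:global}. Let $u$ be the orthogonal projection of~$\psi$, for the norm
$\|\cdot\|_\beta$, on the line spanned by a first eigenfunction, and let $w=\psi-u$.
By the spectral theorem,
\[
 \|\nabla u\|_\beta^2=\beta\lambda_{1,\beta}\|u\|_\beta^2,\qquad
 \|\nabla u\|_\beta^2+\beta\lambda_{2,\beta}\|w\|_\beta^2\le\|\nabla\psi\|_\beta^2.
\]
Corollary~\ref{cor:gap} and Proposition~\ref{prop:upper} then give
$\|w\|_\beta^2=O(\beta^{-d/2})$. So Proposition~\ref{prop:lower} applies to~$u$, and
we may sum it over the disjoint balls~$B_i$. The resulting lower bound matches the
upper bound $\|\nabla u\|_\beta\le\|\nabla\psi\|_\beta$:
\[
 \|\nabla u\|_\beta^2=\sum_i\frac{J_i}{Z_i^2}\big(1+O(r_i)\big).
\]
Moreover, since $V(z_0)<0$,
\[
 \|u\|_\beta^2=\|\psi\|_\beta^2-\|w\|_\beta^2
 =\e^{-\beta V(z_0)}J_0\big(1+O(\beta^{-1})\big).
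\]
Dividing, and using \eqref{eq:Z} and $\Phi_0=1$, we conclude that
\[
 \lambda_{1,\beta}
 =\e^{\beta V(z_0)}\sum_i\frac{J_i}{\beta Z_i^2J_0}\big(1+O(r_i)\big)
 =\e^{\beta V(z_0)}\sum_i\frac{|\nu_1^{(i)}|}{2\pi\Phi_i}
 \sqrt{\frac{\det\nabla^2V(z_0)}{|\det\nabla^2V(z_i)|}}\,\big(1+O(r_i)\big).
\]
As $V^\star=0$, this is the formula of Theorem~\ref{thm:ek}.\qed

\end{document}
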